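# Crossovers in communication through a geometrically frustrated channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mutual information between the ends of a zero-temperature triangular Ising antiferromagnet on a cylinder is known in the limit of infinite length $T$ at fixed circumference $L$. We determine it uniformly in both variables, up to powers of $L$ in all cases, and with vanishing relative error for long cylinders in five of the six classes of cylinder. The known laws turn out to be the last stages of crossovers. With a spectral gap, the information decays at twice the gap until $T$ is of order $L^2$. Without one, it decays as $T^{-4}$ and then as $T^{-3}$, and reaches the inverse-square law only at a length exponential in $L$. Wannier's residual entropy fixes the crossover lengths. In three classes, spin configurations lose information at a strictly slower rate than bond configurations. The proofs rest on an exact representation of a free end as a log-gas with positive weights.

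---

The triangular lattice Ising antiferromagnet (TIAFM) retains an entropy $\sigma=0.3230\ldots$ per spin at zero temperature [1], yet its spin correlations decay only as a power [2]. Such a state is disordered but can still carry information. How much does it carry from one end of a cylinder to the other?

Nourhani, Crespi and Lammert [3] approached this question by mapping the ground states to fermions that hop on a ring and annihilate in pairs. They found that the end-to-end mutual information behaves as $A(L)e^{-\Delta T}$, with a gap $\Delta$ that depends on $L$ mod 3 and on the wrapping, or as $T^{-2}$ when the gap closes. Their later work [4] derives these laws and their amplitudes from the leading eigenvectors of the transfer matrix. The limit there is $T\to\infty$ at fixed $L$. Values for small $L$ suggested that $A(L)$ falls roughly exponentially, which leaves open how long a cylinder must be for the laws to apply. Here we find the exponential rate of $A(L)$ and the laws that hold before the known ones take over.

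The mechanism is a competition between two ways of signalling. A rare end configuration can reveal with certainty that the bulk is in a subdominant phase. This requires the annihilations that normally line a free end to be absent, which has probability exponentially small in $L$. Typical configurations give only weak evidence, which enters the information quadratically [3] but carries no such penalty. The difficulty is to control that evidence uniformly in $L$, since it involves ratios of eigenvector components. We do so with a gas of real points and complex conjugate pairs. Weights of this type are familiar from the real Ginibre ensemble [5] and from Mahler and two-charge ensembles [6]. A single defect near a free dimer boundary was treated in Ref. [7].

The cylinder has rings $0,\dots,T$ of $L$ spins and is made of edge-disjoint down-pointing triangles, as in Ref. [3]. All ground microstates are equally likely. Once the spins on alternate rings are reversed, the ground-state condition says that each spin equals at least one of the two above it. The particles are the domain walls within a ring. At each step a particle at $x$ moves to $x$ or $x-1$, and two that land together annihilate. The wrapping fixes the parity of the particle number $\mathcal N$. The transfer matrix is [3,4]

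$$
\mathbb T=\mathbb T_0\exp\Big(\sum_x c_{x+1}c_x\Big),\qquad 
\mathbb T_0\,c^\dagger(q)=(1+e^{iq})\,c^\dagger(q)\,\mathbb T_0, \tag{1}
$$

with $\mathbb T_0|\varnothing\rangle=|\varnothing\rangle$ and $c^\dagger(q)=L^{-1/2}\sum_xe^{iqx}c_x^\dagger$. The modes $q\in(-\pi,\pi]$ are integer multiples of $2\pi/L$ for odd $\mathcal N$, and half-integer multiples for even $\mathcal N$. The particle configurations $a$ at the top and $b$ at the bottom have the law

$$
P(a,b)=\langle b|\mathbb T^T|a\rangle/Z,\qquad Z=\langle 1|\mathbb T^T|1\rangle,
$$

where $|1\rangle$ is the sum of all configurations of the given parity. We write $I$ for the mutual information of $P$, which is that of the bond configurations, and $I_s$ for that of the two spin configurations.

The mode energy $\varepsilon(q)=-\ln(2\cos\frac q2)$ vanishes at $k_F=2\pi/3$. Let $F$ be the set of modes with $|q|<k_F$. Unless $k_F$ is itself a mode, $\Delta$ is the smaller of the energy to remove the outermost pair $\pm q$ from $F$ (hh) and the energy to add the next pair (pp). In terms of the level spacing $\omega=\pi\sqrt3/L$, it is $\Delta=d\,\omega+O(L^{-2})$, with $d$ given in Table I. Define

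$$
\kappa_{\rm hh}=\frac{\sigma}{3}\approx0.108,\qquad \kappa_{\rm pp}=\frac{\ln3-\sigma}{3}\approx0.259, \tag{2}
$$

and let $\kappa$ be the one that matches the type of the gap.

| $\mathcal N$ parity | even | even | even | odd | odd | odd |
|---|---|---|---|---|---|---|
| $L$ mod 3 | 0 | 1 | 2 | 0 | 1 | 2 |
| type of gap | hh | pp | hh | none | hh | pp |
| $d$ | 1 | 1/3 | 1/3 | 0 | 2/3 | 2/3 |
| final decay rate of $I_s$, over $\omega$ | 1/2 | 1/3 | 1/3 | 0 | 1/2 | 1/2 |

*Table I. The six classes, to leading order in $1/L$. The gaps are from Ref. [3]. The last row follows from Eq. (6).*

Throughout, $L$ exceeds an absolute constant, and $C,K,\gamma$ denote positive constants independent of $L$ and $T$. **We write $f\lesssim g$ for $f\le L^Cg$, and $f\simeq g$ when both $f\lesssim g$ and $g\lesssim f$.** The following four statements hold for every $T\ge1$.

In the five gapped classes,

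$$
I\simeq e^{-2\Delta T}+e^{-\kappa L-\Delta T}. \tag{3}
$$

In the four of them with $d<1$, there are amplitudes $A(L)\simeq e^{-\kappa L}$ and $B(L)\simeq1$ such that

$$
I=\big[Ae^{-\Delta T}+Be^{-2\Delta T}\big]\big[1+O(L^Ce^{-\gamma T/L})\big]. \tag{4}
$$

In the gapless class, there are $B_4(L)\simeq1$, $B_3(L)\simeq e^{-\sigma L/3}$ and $B_2(L)=\frac L3\,3^{-L/3}$ such that

$$
I=\Big[\frac{B_4}{T^4}+\frac{B_3}{T^3}+\frac{B_2}{T^2}\Big]\big[1+O(L^C/T)\big], \tag{5}
$$

and $I\simeq$ the first bracket. The same is true there of $I_s$.

Finally, in the gapped classes,

$$
I_s\simeq e^{-2\Delta_sT}+e^{-\kappa L-\Delta T},\qquad \Delta_s=\omega/4+O(L^{-2}), \tag{6}
$$

with $\Delta_s$ defined exactly in Eq. (26).

The exponential law of Ref. [3] therefore sets in only at $T\approx\kappa L^2/(\pi\sqrt3\,d)$. For $L\ln L\ll T\ll L^2$ the decay rate is twice as large. In the gapless class the exponent changes from 4 to 3 at $T\simeq e^{\kappa_{\rm hh}L}$, and from 3 to 2 at $T\simeq e^{\kappa_{\rm pp}L}$. Equation (6) shows that the rates of Ref. [3] are specific to bond variables: for $d=2/3$ and $d=1$, the spins have the smaller rate $2\Delta_s$ at all large lengths.

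The derivation starts from the factorization over pairs $\pm q$ used in Ref. [4]. For $0<q<\pi$ set

$$
b_q^\dagger=ic^\dagger(q)c^\dagger(-q),\qquad u=2+2\cos q,\qquad t=\cot(q/2).
$$

Then $\sum_xc_{x+1}c_x=\sum_q2\sin q\,b_q$. The antisymmetric matrix with ones above the diagonal has Pfaffian one [8], so $|1\rangle=\exp(\sum_{x<y}c_x^\dagger c_y^\dagger)|\varnothing\rangle$ for even parity. For odd parity this is multiplied by $\sum_xc_x^\dagger$. Fourier transformation gives

$$
|1\rangle=[\sqrt L\,c^\dagger(0)]\prod_q(1+t\,b_q^\dagger)|\varnothing\rangle, \tag{7}
$$

where the bracketed factor, here and in Eqs. (8) and (14), is present only for odd parity. Since $2t\sin q=u$,

$$
\langle1|\zeta'^{\mathcal N}\mathbb T^T\zeta^{\mathcal N}|1\rangle=[L2^T\zeta\zeta']\prod_q\big(1+\zeta^2(u+\dots+u^T)+\zeta^2\zeta'^2t^2u^T\big). \tag{8}
$$

Call the $q$th factor $Z_q$ at $\zeta=\zeta'=1$. Differentiating shows that the particle numbers at the two ends have covariance $4\sum_qt^2u^T/Z_q^2$. Pinsker's inequality [9] gives $I\ge{\rm Cov}^2/2L^4$. We keep only the mode nearest $k_F$. For it, $Z_q\le CL\max(1,u)^T$ if there is a gap, and $Z_q=T+4/3$ if not. Hence

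$$
I\gtrsim e^{-2\Delta T}\quad\text{(gapped)},\qquad I\gtrsim T^{-4}\quad\text{(gapless)}. \tag{9}
$$

Together with $I\le I_s\le L\ln2$, this proves (3)–(6) for $T\le KL\ln L$ in the gapped classes and for $T\le L^K$ in the gapless one, for any fixed $K$. From now on $T$ exceeds these thresholds, with $K$ as large as needed.

We next expand in eigenvectors. Define

$$
g_\alpha(\theta)=\frac{\sin\theta}{\cos\theta-\cos\alpha},\qquad g_\alpha(\alpha)=0,\qquad G=\sum_qg_{k_F}(q)\,b_q .
$$

Because $b_q\mathbb T_0=u\mathbb T_0b_q$, we have $\mathbb T=e^G\mathbb T_0e^{-G}$ when $k_F$ is not a mode. For a set $S$ of modes with Slater state $|S\rangle$, put $r_S=e^G|S\rangle$, $\ell_S=\langle S|e^{-G}$ and $\lambda_S=\prod_{q\in S}(1+e^{iq})$. Then

$$
\mathbb T^T=\sum_S\lambda_S^T\,r_S\ell_S+\sqrt3\,T\sum_{S\not\ni\pm k_F}\lambda_S^T\,r_S\,\langle S|b_{k_F}e^{-G}. \tag{10}
$$

The second sum is present only when $k_F$ is a mode. In that case $\mathbb T$ has the extra commuting factor $1+\sqrt3\,b_{k_F}$. We have $|\lambda_S|=\lambda_Fe^{-E_S}$, where $E_S$ is the sum of $|\varepsilon(q)|$ over the modes in which $S$ differs from $F$.

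Let $\|\cdot\|$ denote the sum of the absolute values of the entries in the configuration basis. If $S_1$ and $S_2$ each differ from $F$ in at most two modes, and $0<E\le3\omega$, then

$$
\sum_{E_S\ge E}|\lambda_S|^T\|\ell_S\|\,\|r_S\|\lesssim\lambda_F^Te^{-ET}\|\ell_{S_1}\|\,\|r_{S_2}\|. \tag{11}
$$

To see this, note that changing one mode multiplies an eigenvector by $e^Gc(q)e^{-G}$ or $e^Gc^\dagger(q)e^{-G}$. These operators are linear in the site operators, with coefficients $O(L^{1/2})$, so they increase $\|\cdot\|$ by a factor of at most $CL^{3/2}$. For $T\ge T_0$, the ratio of the two sides of (11) is thus at most $L^Ce^{ET_0}\prod_q(1+CL^3e^{-|\varepsilon(q)|T_0})$. Nonzero mode energies are at least $\gamma/L$ in modulus. Taking $T_0$ to be a fixed large multiple of $L\ln L$ bounds the product by a constant and makes $e^{ET_0}\lesssim1$. The second sum in (10) obeys the same bound with an extra factor $T$.

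The few low-lying terms need finer control, and both ends can be treated at once. Define

$$
\Psi_S(a)=\langle S|\exp\Big(\sum_\theta g_\alpha(\theta)\,b_\theta^\dagger\Big)|a\rangle. \tag{12}
$$

At the bottom, $r_S=\overline{\Psi_S}$ with $\alpha=2\pi/3$. At the top we pass to holes, $h_x^\dagger=(-1)^xc_x$. This sends configurations to their complements without signs, and sends $b_q$ to $b^\dagger_{\pi-q}$. Since $-g_{2\pi/3}(\pi-\theta)=g_{\pi/3}(\theta)$, the vector $\ell_S$ takes the form (12) with $\alpha=\pi/3$ and mode set $\{\pi-q:q\notin S\}$.

At either end, let $\Phi$ be the set of modes with $|\theta|<\alpha$. Let it have $n$ elements, the largest being $\theta_0=(n-1)\pi/L$, and put $\theta_+=\theta_0+2\pi/L$. In every class, $\pi/3L\le\alpha-\theta_0\le2\pi/L$. Let $\Phi^+$ and $\Phi^-$ be $\Phi$ with one pair added or removed at its edges. We choose phases so that these three Slater states have positive amplitudes, and normalize by

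$$
\psi_S=\Psi_S\Big/\sum_a\Psi_\Phi(a),\qquad\psi=\psi_\Phi,\qquad\psi^\pm=\psi_{\Phi^\pm}. \tag{13}
$$

Call $a$ *regular* if $|a|\le n$, and *singular* if $|a|=n+2$. Of the three vectors, only $\psi^+$ has weight on singular configurations. By (7), for $S=-S$ not containing $\pi$,

$$
\sum_a\zeta^{|a|}\Psi_S(a)=\pm[\sqrt L\,\zeta]\prod_{0<\theta\in S}\big(g_\alpha(\theta)+\zeta^2t(\theta)\big). \tag{14}
$$

The sign is $+$ for $\Phi$ and $\Phi^\pm$, and the sum vanishes for all other kinds of $S$. The singular weight of $\psi^+$ is therefore

$$
p=t(\theta_+)\prod_{0<\theta\in\Phi}\frac{\cos\theta-\cos\alpha}{1-\cos\alpha}\simeq\exp\Big(-L\,\frac{{\rm Cl}_2(2\alpha)+\alpha\ln(2-2\cos\alpha)}{2\pi}\Big), \tag{15}
$$

where ${\rm Cl}_2(x)=-\int_0^x\ln(2\sin\frac y2)\,dy$. The logarithm of each factor is monotone in $\theta$ and is $O(\ln L)$, so replacing the sum by an integral costs $O(\ln L)$. Wannier's entropy is $\sigma={\rm Cl}_2(\pi/3)/\pi=3\,{\rm Cl}_2(2\pi/3)/2\pi$. Thus $p\simeq e^{-\kappa_{\rm hh}L}$ at the top and $p\simeq e^{-\kappa_{\rm pp}L}$ at the bottom.

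The central estimates concern regular configurations. On these, $\psi>0$, and

$$
\begin{aligned}
&|\psi_S|\le\psi &&\text{if } S=\Phi\pm\pi/L, &&\text{(16a)}\\
&|\psi_S|\lesssim\psi &&\text{if } S \text{ replaces one of } \pm\theta_0 \text{ in }\Phi\text{ by one of } \pm\theta_+, &&\text{(16b)}\\
&0\le\psi^-\lesssim\psi, && &&\text{(16c)}\\
&\psi^+\ge-L^C\psi, &&\textstyle\sum_{\rm reg}|\psi^+|^3/\psi^2\lesssim1. &&\text{(16d)}
\end{aligned}
$$

In (16a), the vector (12) is built on the other momentum lattice.

To prove them, take a positive measure $\mu$ on $\eta>0$. Put $g_\mu(\theta)=2\int\sinh(\theta\eta)\,\mu(d\eta)$, and let $\Psi^\mu_S$ be (12) with $g_\mu$ in place of $g_\alpha$. The operator $f^\dagger(w)=L^{-1/2}\sum_\theta e^{-i\theta w}c^\dagger(\theta)$ continues $c_x^\dagger$ to complex positions. With $w=y+i\eta/2$,

$$
\sum_\theta g_\mu(\theta)b_\theta^\dagger=\int\mu(d\eta)\int_0^Ldy\;i f^\dagger(w)f^\dagger(\bar w).
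$$

Expanding the exponential turns $\Psi_S^\mu(a)$ into an integral of $\det[e^{-i\theta z_j}]_{\theta\in S}$. Here $z$ lists $k=(|S|-|a|)/2$ conjugate pairs $w,\bar w$, followed by the sites of $a$.

For $S=\Phi$ the determinant is of Vandermonde type, proportional to $\prod_{j<l}2\sin[\pi(z_l-z_j)/L]$. The factor within a pair, multiplied by $i$, is $2\sinh(\pi\eta/L)$. Factors between two sites are positive, and all others occur together with their conjugates. So

$$
\Psi_\Phi^\mu(a)=\int d\Pi_a,\qquad d\Pi_a=\frac{L^{-n/2}}{k!}\prod_{j<l}\Big|2\sin\frac{\pi(z_l-z_j)}L\Big|\prod_{i=1}^k\mu(d\eta_i)\,dy_i, \tag{17}
$$

and likewise for $\Phi^\pm$. For any other $S$ with $n$ modes, $\Psi^\mu_S(a)$ is, up to a phase, the integral against $\Pi_a$ of the ratio of its determinant to that of $\Phi$.

This representation applies to the TIAFM because the positive measure

$$
\mu_\alpha(d\eta)=\frac{\cosh[(\pi-\alpha)\eta]}{\sinh\pi\eta}\,d\eta \tag{18}
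$$

has $g_\mu=g_\alpha$ on $(0,\alpha)$. That follows from $\int_0^\infty\sinh(b\eta)\,d\eta/\sinh(\pi\eta)=\frac12\tan\frac b2$ for $|b|<\pi$. Note that $\Psi_S$ involves $g_\alpha$ only at pairs contained in $S$. Positivity of $\psi$ and $\psi^-$ is now immediate. Shifting all modes by a real amount $s$ multiplies the determinant by $e^{-is\sum z_j}$. This has modulus one, which proves (16a).

The tail of $\mu_\alpha$ is too long for modes beyond $\alpha$. We therefore replace it by a positive measure $\mu$ such that

$$
g_\mu=g_\alpha\ \text{on }\Phi,\qquad e^{2\pi\eta/L}\le CL^4\ \text{on the support of }\mu. \tag{19}
$$

To construct $\mu$, put $v=e^{-2\pi\eta/L}$. For $0<\theta\in\Phi$, the function $\sinh\theta\eta$ equals $v^{1-n/2}\sinh(\pi\eta/L)$ times a polynomial in $v$ of degree at most $n-2$. Let $\nu$ be the image on $(0,1)$ of the measure $v^{1-n/2}\sinh(\pi\eta/L)\,\mu_\alpha$. From (18) and the bounds on $\alpha-\theta_0$,

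$$
\frac{L}{4\pi}(1-v)\le\frac{d\nu}{dv}\le\frac L{2\pi}v^{-5/6}.
$$

Gaussian quadrature with $n$ nodes [10] gives a positive measure on $(0,1)$ that agrees with $\nu$ on polynomials of degree at most $2n-1$. Its smallest node is $\int v\,Y^2d\nu/\int Y^2d\nu$, where $Y$ has degree $n-1$ and vanishes at the other nodes. Scale $Y$ so that $\max_{[0,1]}|Y|=1$. Markov's inequality $|Y'|\le2n^2$ [10] then gives $|Y|\ge1/2$ on an interval of length $1/4n^2$. The smallest node is consequently at least $\gamma n^{-4}$, and transforming back yields (19).

Since $g_\alpha(\theta_0)\le CL$, Eq. (19) also gives $g_\mu(\theta)\lesssim1$ for $0<\theta\le\theta_0+6\pi/L$. It proves (16b) as well. The determinant ratio there is either a shift factor or $\sum_je^{\pm2\pi iz_j/L}$, and by (19) the latter is bounded by a power of $L$.

For the other two estimates, introduce

$$
W(w)=\prod_{j=1}^n2\sin\frac{\pi(w-z_j)}{L}=\sum_{|\xi|\le\pi n/L}W_\xi\,e^{i\xi w}.
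$$

This function is real on the real axis, and its two extreme coefficients have modulus one. Adding a pair to (17) multiplies the weight by $2L^{-1}\sinh(\pi\eta/L)\,|W(w)|^2$. For regular $a$, integration over $y$ gives

$$
\Psi^\mu_{\Phi^+}(a)=\frac1{k+1}\int d\Pi_a\int\mu(d\eta)\;2\sinh\frac{\pi\eta}L\sum_\xi|W_\xi|^2\cosh\xi\eta . \tag{20}
$$

Apply this with $n-2$ in place of $n$, and keep only the two extreme coefficients. The result is

$$
L\,\Psi_\Phi\ge[g_\alpha(\theta_0)-g_\alpha(\theta_0-2\pi/L)]\,\Psi_{\Phi^-}.
$$

As $g_\alpha'\ge\gamma$ on $(0,\alpha)$, this proves (16c).

The vector $\Psi_{\Phi^+}$ is affine in the coefficient at $\theta_+$, so

$$
\Psi_{\Phi^+}=\Psi^\mu_{\Phi^+}+[g_\alpha(\theta_+)-g_\mu(\theta_+)]\,\Psi_\Phi .
$$

The first term is nonnegative, which gives the lower bound in (16d). By (20), that term is also at most $g_\mu(\theta_+)\int\overline{W^2}\,d\Pi_a$, where the bar is the average over real $y$. By Jensen's inequality, the third-moment bound will follow from

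$$
\sum_a\int W(y)^6\,d\Pi_a\lesssim\sum_a\Psi_\Phi(a)\qquad\text{for all real }y. \tag{21}
$$

Multiplying a determinant by $W(y)$ multiplies its $j$th column by $2\sin[\pi(y-z_j)/L]$. This replaces each row $\theta$ by a combination of the rows $\theta\pm\pi/L$, with coefficients of modulus one. After $j$ such steps, the surviving determinants use $n$ out of $n+j$ consecutive modes. Six steps therefore produce at most $(n+6)^{21}$ terms.

Summed over $a$, each term is given by (14) with $g_\mu$ in place of $g_\alpha$. It either vanishes or differs from $\sum_a\Psi_\Phi$ by at most three factors $g_\mu+t$ in the numerator and three in the denominator. All these factors lie between $\gamma$ and $L^C$. This proves (21), and with it (16).

One more tool is needed, to pass from a truncated expansion to the true law. Let $Q$ be a probability law on pairs of ring configurations, with marginals $Q_1,Q_2$ and ratio $\rho=Q/Q_1Q_2\lesssim1$. Its mutual information is

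$$
I(Q)=\sum Q_1Q_2\,\varphi(\rho),\qquad\varphi(\rho)=\rho\ln\rho-\rho+1 .
$$

Suppose $P\propto Q+J+R$, where $J$ is real and vanishes wherever $Q$ does. Suppose also that $\chi=(\sum J^2/Q)^{1/2}$ and $\|R\|$ are below $1/20$. Then

$$
|I(P)-I(Q)|\lesssim\chi^2+\chi\sqrt{I(Q)}+\|R\|\ln\frac1{\|R\|}. \tag{22}
$$

Indeed, let $P'$ be the normalized positive part of $Q+J$. Then $\|P'-P\|\le3\|R\|$. Two laws on $M$ points at distance $s\le1/2$ have entropies within $s\ln(M/s)$ of each other [9], which accounts for the last term. Next, with $D$ the relative entropy,

$$
I(P')-I(Q)=\sum(P'-Q)\ln\rho+D(P'\|Q)-D(P_1'\|Q_1)-D(P_2'\|Q_2).
$$

Each $D$ lies between zero and $\sum(P'-Q)^2/Q\le C\chi^2$. The first sum is $\lesssim\chi\sqrt{I(Q)}$ by the Cauchy–Schwarz inequality, because $\rho\ln^2\rho\le C\ln(2+\rho)\,\varphi(\rho)$. This proves (22).

We now treat the gapped classes. Put $\delta=e^{-\Delta T}$, and let subscripts 1 and 2 label the top and bottom. We assume an hh gap; for a pp gap, exchange the ends. The two leading terms of (10) give

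$$
Q=\frac{\psi_1\psi_2+\delta\,\psi_1^+\psi_2^-}{1+\delta m_1m_2},\qquad m_1=\sum\psi_1^+,\quad m_2=\sum\psi_2^- .
$$

By (14), $|m_1|\lesssim1$ and $m_2\simeq1$. By (16), $Q$ is a probability law, and $Q\ge\psi_1\psi_2/4$. Multiplying out gives $\rho=1+U_1U_2$, where

$$
U_1=\delta\,\frac{\psi_1^+-m_1\psi_1}{\psi_1+\delta m_2\psi_1^+},\qquad U_2=\frac{\psi_2^--m_2\psi_2}{\psi_2+\delta m_1\psi_2^-}.
$$

Both are bounded by powers of $L$. Define

$$
V_1=\sum_{\rm reg}\frac{(\psi_1^+-m_1\psi_1)^2}{\psi_1},\qquad V_2=\sum_{\rm reg}\frac{(\psi_2^--m_2\psi_2)^2}{\psi_2},\qquad D_0=D(\psi_2^-/m_2\,\|\,\psi_2).
$$

For regular $a$ we use $\varphi(1+x)=x^2/2+O(|x|^3)$, valid for all $x\ge-1$. With the third-moment bound (16d), their contribution to $I(Q)$ is $\delta^2[V_1V_2/2+O(L^C\delta)]$. Singular $a$ have total probability $\delta m_2p_1/(1+\delta m_1m_2)$, and given any of them, $b$ has the law $\psi_2^-/m_2$. They contribute $\delta m_2p_1[D_0+O(L^C\delta)]$.

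The quantities $V_1,V_2,D_0$ are $\lesssim1$ by (16). They are also $\gtrsim1$. Differentiating (14) gives

$$
\sum_a|a|\,(\psi_1^+-m_1\psi_1)=2t(\theta_+),\qquad\sum_b|b|\,(\psi_2^--m_2\psi_2)=-2t(\theta_0)\,m_2^2 .
$$

Both differences thus have norm $\gtrsim1$, and the singular part of the first is exponentially small. The lower bounds follow from the Cauchy–Schwarz and Pinsker inequalities. Hence

$$
I(Q)=(A\delta+B\delta^2)[1+O(L^C\delta)],\qquad A=m_2p_1D_0,\quad B=\tfrac12V_1V_2, \tag{23}
$$

with $A\simeq e^{-\kappa L}$ by (15), and $B\simeq1$.

It remains to estimate the other terms of (10). Five of them come from changing two of the four modes adjacent to $\pm k_F$. One is the pair excitation of the opposite type, with gap $\Delta'=(2-d)\omega+O(L^{-2})$ and constant $\kappa'$ from (2). The other four are particle–hole states of energy $(\Delta+\Delta')/2$. Let $J$ be the sum of these five terms, restricted to pairs of regular configurations. It is real by the symmetry $q\to-q$. Every further state has energy at least $E=(1+d)\omega-C/L^2$. Equations (11), (15) and (16) give

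$$
\chi\lesssim e^{-(\Delta+\Delta')T/2},\qquad\|R\|\lesssim e^{-\kappa'L-\Delta'T}+e^{-ET}. \tag{24}
$$

The logarithm in (22) costs a further factor $\lesssim1+T/L$. To absorb it, note that for $E'\ge2\Delta-C/L^2$,

$$
(1+T/L)\,e^{-E'T}\lesssim\delta^2+e^{-L}\delta^{3/2}. \tag{25}
$$

The first term suffices up to a large multiple of $L^2$. Beyond that, the left side is $\lesssim\delta^{7/4}$, and $\delta^{1/4}\le e^{-L}$.

For $d<1$, we have $(\Delta+\Delta')/2\ge\Delta+\omega/4$ and $E\ge2\Delta+\omega/4$. The errors due to $\chi$ and to $e^{-ET}$ are thus $\lesssim e^{-\gamma T/L}I(Q)$. Equation (25) applies to $\Delta'$ and bounds the remaining error by $e^{-\kappa'L}\delta^2+e^{-L}\delta^{3/2}$. This is $\lesssim\delta^{1/3}I(Q)$, because $I(Q)\gtrsim e^{-\kappa L/3}\delta^{5/3}$, $I(Q)\gtrsim e^{-\kappa L}\delta$, and $\kappa'>\kappa/3$. This proves (4), and hence (3), in these four classes.

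For $d=1$, the six excitations are nearly degenerate. Strict convexity of $\varepsilon$ gives $\Delta'-\Delta\ge\gamma/L^2$, so $(1+T/L)e^{-\Delta'T}\lesssim\delta$. Applying (25) to $E$, we find

$$
|I-I(Q)|\lesssim\delta^2+\delta\sqrt{I(Q)}+e^{-\kappa_{\rm pp}L}\delta .
$$

Since $\kappa_{\rm pp}>\kappa_{\rm hh}=\kappa$, this gives the upper bound in (3). If $\delta\le L^{-K}e^{-\kappa L}$, the error is below $I(Q)/2$, which gives the lower bound. Otherwise the lower bound is contained in (9).

The gapless class has three terms of zero energy in (10). With $\tau=\sqrt3\,T$, they give

$$
Q=\frac{\tau\psi_1\psi_2+\psi_1^+\psi_2+\psi_1\psi_2^+}{\tau+m_1+m_2},
$$

where now $m_i=\sum\psi_i^+$, so that $m_1=\sqrt3$ and $m_2=1/\sqrt3$. For $T\ge L^K$, Eq. (16d) makes $Q$ a probability law. By (11) the remainder has norm $\lesssim e^{-\gamma T/L}$, so (22) with $J=0$ allows us to work with $Q$. Multiplying out gives

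$$
\rho=1-U_1U_2,\qquad U_1=\frac{\psi_1^+-m_1\psi_1}{(\tau+m_2)\psi_1+\psi_1^+},
$$

and $U_2$ is obtained by exchanging the indices.

Define both $V_i$ by the formula for $V_1$ above, so that $V_i\simeq1$ by the same argument. On singular configurations $U_i=1$, and these have total probability $p_i/(\tau+m_1+m_2)$. On regular ones $|U_i|\le1$, and (16d) gives

$$
\sum_{\rm reg}Q_iU_i^2=\frac{V_i+O(L^C/\tau)}{\tau^2},\qquad\sum_{\rm reg}Q_i|U_i|^3\lesssim\tau^{-3}.
$$

Split $I(Q)$ according to whether none, one or both of the ends are singular, using $\varphi(0)=1$ in the last case. With relative error $O(L^C/T)$ in each term,

$$
I(Q)=\frac{V_1V_2}{2\tau^4}+\frac{p_1V_2+p_2V_1}{2\tau^3}+\frac{p_1p_2}{\tau^2}.
$$

This is (5). Its last term is the inverse-square law of Refs. [3,4]. To evaluate the coefficient, note from (15) that $p_1p_2=3^{1-L/3}\prod|1+2\cos q|$, where the product runs over modes $0<q<\pi$ other than $k_F$. The square of this product is the product of $|z^2+z+1|$ over the $L$th roots of unity with $z^3\ne1$, which equals $L^2/9$. Hence $B_2=p_1p_2/3=\frac L3\,3^{-L/3}$.

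We turn last to the spins. A spin configuration is a bond configuration together with the spin at site 0. That spin changes from one ring to the next exactly when a particle crosses from $0$ to $-1$. Weighting each crossing by $-1$ exchanges the two momentum lattices while leaving the particle parity fixed. Mark quantities on the exchanged lattice with a tilde, and put $\tilde P=\langle b|\tilde{\mathbb T}^T|a\rangle/Z$.

Given $a$ and $b$, the two reference spins are uniform, with correlation $M=\tilde P/P$. Therefore

$$
I_s-I=\tfrac12\sum P\,[(1+M)\ln(1+M)+(1-M)\ln(1-M)],
$$

which lies between $\frac12\sum PM^2$ and $\sum PM^2$.

The leading states on the exchanged lattice are the shifted seas $F\pm\pi/L$. Their energy above $F$ is

$$
\Delta_s=\sum_{q\in F}[\varepsilon(q+\pi/L)-\varepsilon(q)]=\frac{\pi}{2L}\,\varepsilon'(k_F)+O(L^{-2})=\frac\omega4+O(L^{-2}), \tag{26}
$$

since the terms odd in $q$ cancel.

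Suppose first that there is a gap. States of the required parity differ from $\tilde F$ in an odd number of modes. The exchanged mode $q_0$ nearest $k_F$ is $(1-d)/2$ spacings from it, and the next is $(1+d)/2$ spacings away. The two shifted seas differ from $\tilde F$ only at $q_0$ or $-q_0$, so all other terms are higher by at least $d\omega-C/L^2$.

Apply (11) with $S_1=S_2=F+\pi/L$, and use (16a). These other terms then sum to a remainder $\tilde R$ with $\|\tilde R\|\lesssim e^{-2\Delta_sT}$, because $d\ge1/3>1/4$. The margin also absorbs the factor $T$ that arises when $q_0=k_F$. By (16a), the two leading terms are bounded pointwise by $2e^{-\Delta_sT}$ times the leading term of $P$. That term differs from $P$ by some $R_0$ with $\|R_0\|\lesssim\delta$. Thus

$$
|\tilde P|\le2e^{-\Delta_sT}(P+|R_0|)+|\tilde R|.
$$

For $|M|\le1$ and $s>0$ we have $M^2\le2s^2+2(|M|-s)_+$. Taking $s=2e^{-\Delta_sT}$ gives $\sum PM^2\lesssim e^{-2\Delta_sT}$.

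For the converse we use $\sum PM^2\ge\|\tilde P\|^2$. Let $|\tilde1\rangle$ be the sum of all configurations of the opposite parity, for which (7) and (8) hold on the exchanged lattice. The vector $c^\dagger(q_0)|\tilde1\rangle$ has entries of modulus at most $\sqrt L$, so

$$
\|\tilde P\|\ge\frac{|\langle\tilde1|c(q_0)\tilde{\mathbb T}^Tc^\dagger(q_0)|\tilde1\rangle|}{LZ}=\frac{u(q_0)^{T/2}\,\tilde Z}{L\,Z_{q_0}\,Z}. \tag{27}
$$

Here $\tilde Z$ is (8) for the opposite parity at $\zeta=\zeta'=1$. Summing the geometric series gives $Z_q=[3u^{T+1}/(4-u)-1]/(u-1)$. For every mode that remains in (27), this equals $\max(1,u)^T\,\beta(q)\,[1+O(L^{-2})]$, where

$$
\beta=\frac1{1-u}\quad(u<1),\qquad\beta=\frac{3u}{(4-u)(u-1)}\quad(u>1).
$$

The exponential factors in (27) combine to $e^{-\Delta_sT}$. On each side of $k_F$, the function $\ln\beta$ is a sum of monotone functions, and its only singularities are logarithmic ones at $0$ and $k_F$. Its sums over the two lattices therefore agree to $O(\ln L)$. Hence $\|\tilde P\|\gtrsim e^{-\Delta_sT}$, and $I_s-I\simeq e^{-2\Delta_sT}$. Combined with (3), this proves (6).

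In the gapless class, every exchanged state of the required parity lies at least $\gamma/L$ above $F$. Use (11), taking as reference at each end its own shifted sea from (16a). This gives $I_s-I\le\|\tilde P\|\lesssim e^{-\gamma T/L}$, which is absorbed by the error in (5).

To summarize, we have determined the end-to-end information of the zero-temperature cylindrical TIAFM uniformly in circumference and length. The laws known at fixed circumference describe rare end configurations, whose weight is set by the residual entropy. On shorter cylinders typical configurations dominate, giving a doubled decay rate or an inverse fourth power. The estimates do not fix the powers of $L$ in $A$, $B$, $B_3$ and $B_4$, and for $d=1$ they give (3) but not (4). For $T$ below a multiple of $L\ln L$, they only place the information between two powers of $L$. Sharper moments of the gas (17) would be the natural route to those exponents.

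---

[1] G. H. Wannier, Phys. Rev. **79**, 357 (1950); erratum, Phys. Rev. B **7**, 5017 (1973).

[2] J. Stephenson, J. Math. Phys. **5**, 1009 (1964); **11**, 413 (1970).

[3] A. Nourhani, V. H. Crespi and P. E. Lammert, arXiv:1709.09361; Phys. Rev. E **98**, 032107 (2018).

[4] A. Nourhani, V. H. Crespi and P. E. Lammert, arXiv:1810.08857 and arXiv:1810.08859; Phys. Rev. E **105**, 044105 (2022).

[5] N. Lehmann and H.-J. Sommers, Phys. Rev. Lett. **67**, 941 (1991); A. Edelman, J. Multivariate Anal. **60**, 203 (1997).

[6] C. D. Sinclair and M. L. Yattselev, arXiv:1806.02914; B. Rider, C. D. Sinclair and Y. Xu, arXiv:1007.2246; C. Shum and C. D. Sinclair, arXiv:1404.5290.

[7] M. Ciucu and C. Krattenthaler, arXiv:0912.2023.

[8] N. G. de Bruijn, J. Indian Math. Soc. **19**, 133 (1955).

[9] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. (Wiley, 2006), Lemma 11.6.1 and Theorem 17.3.3.

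[10] G. Szegő, *Orthogonal Polynomials* (American Mathematical Society, 1975), Sec. 3.4; P. Borwein and T. Erdélyi, *Polynomials and Polynomial Inequalities* (Springer, 1995), Sec. 5.1.
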